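\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\cb}{c_\beta}
\newcommand{\sbe}{s_\beta}

\begin{document}

\begin{center}
{\Large\bf Upper bound on the diphoton signal from the neutron weak charge in the leptophobic U(1)$'$ model inspired by $E_6$ GUT}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We derive the maximal gluon-fusion diphoton signal of the scalar that breaks the leptophobic U(1)$'$ of $E_6$. Ko, Omura and Yu proposed this scalar as a 750 GeV resonance with a signal of $O(10)$ fb, using exotic Yukawa couplings of 5--10. Existing upper bounds rest on perturbativity or unitarity of these couplings. We replace this condition by a measurement. The U(1)$'$ breaking scale shifts the weak charge of the neutron by an amount that does not depend on the new gauge coupling, the kinetic mixing or the $Z'$ mass, provided that this mass is above a few GeV. The shift bounds the signal for any size and flavor structure of the exotic Yukawa matrices. At leading order and 750 GeV we obtain $0.30$ fb for the pure singlet when $v_u/v_d\ge1$, and $2.1\times10^{-4}$ fb if its width is at least 10 GeV. The first number is 27 times below the unitarity bound, and the inequality is saturated to about 15\%. For arbitrary mixing with the two Higgs doublets, every CP-even scalar of this mass gives less than $0.39$ fb when $1\le v_u/v_d\le40$. We also treat a very light $Z'$, and strong Yukawa couplings at leading order in $1/N$.
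\end{abstract}

\section{Introduction}
\label{sec:intro}

Diphoton resonance searches at the LHC are among the most sensitive tests of scalar bosons beyond the Standard Model (SM). The 2015 data showed an excess near 750 GeV, corresponding to $6\pm3$ fb at CMS and $10\pm3$ fb at ATLAS \cite{Franceschini}. It was not confirmed \cite{LHC}, while a smaller excess near 95 GeV is still discussed \cite{95}. For each candidate model it is useful to know how large a diphoton signal it can give.

A gauged U(1)$'$ provides a natural candidate for such a resonance. Anomaly cancellation often requires extra fermions whose masses come from the scalar $\Phi$ that breaks U(1)$'$. Their loops couple the radial mode $h_\Phi$ to photons and gluons with a strength fixed by the vacuum expectation value (VEV) $v_\Phi$. The leptophobic U(1)$'$ of $E_6$ \cite{Babu} is of particular interest, since its gauge boson $Z_H$ is expected to escape the dilepton searches and so to allow a small $v_\Phi$.

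In ref.~\cite{KOY}, Ko, Omura and Yu identified $h_\Phi$ in this model with the 750 GeV excess. They assumed no mixing with the Higgs doublets and found $O(10)$ fb, at a total width of 10 GeV, for Yukawa couplings $y\approx5$--$10$. Staub et al.\ noted that perturbative couplings do not suffice \cite{Staub}. General upper bounds on loop-induced diphoton rates were then derived from Landau poles and vacuum stability \cite{Bae,Salvio} and from unitarity \cite{DiLuzio}. These bounds show where perturbation theory fails, and they weaken as the cutoff is lowered. More recent studies of leptophobic Higgs bosons concern gauged baryon number \cite{Duerr,Armbruster}.

Our bound has a different origin. The colored fermions that produce $h_\Phi$ cancel a color anomaly of the SM quarks. Because of this anomaly the two Higgs doublets have different U(1)$'$ charges, and the new force acquires an axial coupling to the electron. Atomic parity violation is a known probe of such a force, both for a light gauge boson \cite{Fayet,Campos} and for a heavy leptophobic one \cite{Umeda}. We show that the weak charge of the \emph{neutron} depends only on the VEVs, and we convert it into an upper bound on the diphoton signal. We then extend the bound to arbitrary scalar mixing, including the charged Higgs loop. To our knowledge, neither bound has been given before.

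In section~\ref{sec:setup} we describe the model and derive the weak charge and the scalar couplings. In section~\ref{sec:signal} we obtain the bounds on the signal and discuss the decay width and strong Yukawa couplings. Section~\ref{sec:summary} contains a summary. All our numbers are evaluations of the closed formulas in the text.

\section{Leptophobic U(1)$'$ model and its breaking scale}
\label{sec:setup}

\subsection{Matter contents and Yukawa sector}

We use the model of ref.~\cite{KOY}, whose fields are listed in table~\ref{tab:fields}. Each generation of fermions fills a {\bf 27} of $E_6$.

\begin{table}[t]
\centering
\caption{Gauge charges. The fermions in the last block are odd under a $Z_2$ symmetry.}
\label{tab:fields}
\medskip
{\footnotesize\setlength{\tabcolsep}{4pt}
\begin{tabular}{c|cccccc|ccc|ccccc}
\hline\hline
 & $Q$ & $u_R$ & $d_R$ & $L$ & $e_R$ & $n_R$ & $H_1$ & $H_2$ & $\Phi$ & $D_L$ & $D_R$ & $\widetilde H_L$ & $\widetilde H_R$ & $N_L$\\ \hline
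SU(3) & 3&3&3&1&1&1&1&1&1&3&3&1&1&1\\
SU(2) & 2&1&1&2&1&1&2&2&1&1&1&2&2&1\\
$Y$ & $\frac16$&$\frac23$&$-\frac13$&$-\frac12$&$-1$&0&$-\frac12$&$-\frac12$&0&$-\frac13$&$-\frac13$&$-\frac12$&$-\frac12$&0\\
$Q'$ & $-\frac13$&$\frac23$&$-\frac13$&0&0&1&$-1$&0&$-1$&$\frac23$&$-\frac13$&0&$-1$&$-1$\\[2pt]
\hline\hline
\end{tabular}}
\end{table}

The doublet $H_1$ couples to up-type quarks, and $H_2$ to down-type quarks and charged leptons. The VEVs are $v_1/\sqrt2$, $v_2/\sqrt2$ and $v_\Phi/\sqrt2$, with $v_1=v\cb$, $v_2=v\sbe$ and $v=246$ GeV. Here $\cb=\cos\beta$ and $\sbe=\sin\beta$. In this convention $\cot\beta=v_u/v_d$, and the top Yukawa coupling is $y_t\simeq1/\cb$.

The charged exotic fermions are three quarks $D_i$ of charge $-1/3$ and three leptons $E_i$ of charge $-1$. The $Z_2$ symmetry forbids their mixing with SM fermions. Their masses come only from
\beq
y^D_{ij}\,\overline{D_R^{\,j}}\,\Phi D_L^i+y^H_{ij}\,\overline{\widetilde H_R^{\,j}}\,\Phi\widetilde H_L^i+{\rm h.c.}
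\eeq
For any complex $y^D$ and $y^H$, each mass eigenstate $\psi$ therefore has the diagonal scalar coupling $m_\psi/v_\Phi$ to $h_\Phi$. The neutral fermions and the optional scalar dark matter of ref.~\cite{KOY} can only add to the total width, so we leave them arbitrary.

\subsection{Extra gauge boson and the weak charge of the neutron}

Let $z=gW^3-g'B$, $\omega=g'B$ and $x=g_H\hat Z_H$. The fermion couplings are $zJ_3+\omega J_{\rm em}+xJ'$, where $J_3$ and $J'$ are the currents of $T_3$ and $Q'$. The mass terms are
\beq
\frac{v_1^2}{2}\Big(\frac z2-x\Big)^2+\frac{v_2^2}{2}\Big(\frac z2\Big)^2+\frac{v_\Phi^2}{2}x^2
=\frac{v^2}{8}\tilde z^2+\frac{f^2}{2}x^2,
\label{eq:mass}
\eeq
with
\beq
\tilde z=z-2\cb^2x,\qquad f^2=v_\Phi^2+v^2\sbe^2\cb^2 .
\eeq

We allow any positive kinetic matrix for $(\omega,\tilde z,x)$. A shift $\omega=eA+k_1\tilde z+k_2x$ removes the kinetic mixing of the photon and leaves eq.~(\ref{eq:mass}) unchanged. The remaining kinetic terms drop out at momenta far below $M_Z$ and $M_{Z_H}$. Integrating out $\tilde z$ and $x$ then gives
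\beq
{\cal L}_{\rm eff}=-\frac{2}{v^2}\big(J_3+k_1J_{\rm em}\big)^2-\frac{1}{2f^2}\big(J'+2\cb^2J_3+k_2J_{\rm em}\big)^2 .
\label{eq:Leff}
\eeq
The charged current is unaffected, so $v$ is fixed by $G_F$ as usual.

A current with generator $T$ contributes to the neutron weak charge in proportion to $a_eV_n$, where
\beq
a_e=T(e_R)-T(e_L),\qquad V_n=\sum_{q=u,d,d}\big[T(q_L)+T(q_R)\big].
\eeq
Both quantities vanish for the electric charge. Hence $k_1$ and $k_2$, which carry all dependence on the weak mixing angle and the kinetic mixing, disappear. For $T_3$ we have $(a_e,V_n)=(\frac12,-\frac12)$, and for $Q'$ we have $(0,-1)$. The second current in eq.~(\ref{eq:Leff}) thus has $(a_e,V_n)=(\cb^2,-1-\cb^2)$. Dividing the second term by the first, we find at tree level
\beq
Q_W^n=-(1+\Delta_n),\qquad \Delta_n=\cb^2(1+\cb^2)\frac{v^2}{f^2}>0 .
\label{eq:Qn}
\eeq
No expansion in $g_H$ or in the $Z$--$Z_H$ mixing has been made. For a heavy $Z_H$ without kinetic mixing, the two terms of $\Delta_n$ reproduce the mixing-angle and $T$-parameter terms in eq.~(3.26b) of ref.~\cite{Umeda}.

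The Qweak collaboration combined electron scattering with cesium data and obtained $Q_W^n=-0.9808\pm0.0063$ \cite{Qweak}. The SM couplings quoted there give $-0.9902$, so that $\Delta_n=-0.009\pm0.006$. We impose
\beq
\Delta_n\le0.01,
\label{eq:Dn}
\eeq
which is three standard deviations above the central value. Corrections that bring cesium into agreement with the SM have been proposed \cite{Flambaum}. Even for a central value of zero, eq.~(\ref{eq:Dn}) would be 1.6 standard deviations away. The momentum transfers are below 1 GeV, and we use eq.~(\ref{eq:Qn}) for $M_{Z_H}\ge5$ GeV. Equations~(\ref{eq:Qn}) and (\ref{eq:Dn}) give
\beq
\frac{v^2}{v_\Phi^2}=\frac{\Delta_n}{\cb^2\,(1+\cb^2-\sbe^2\Delta_n)}\le\frac{1}{\cb^2\,(99+101\cb^2)} .
\label{eq:vphi}
\eeq

Thus $v_\Phi\ge2.1$ TeV for $\cot\beta\ge1$. The region of ref.~\cite{KOY}, $y=\sqrt2m_\psi/v_\Phi\ge5$ with $m_\psi\le1$ TeV, has $v_\Phi\le283$ GeV. It would give $\Delta_n\ge0.47$ for $\cot\beta\ge1$.

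The $\rho$ parameter can give a stronger limit when $Z_H$ is heavy. However, its shift vanishes for a particular kinetic mixing \cite{Umeda} and is suppressed for a light $Z_H$ with small $g_H$. Equation~(\ref{eq:vphi}) holds in these cases too. We state the bounds below in terms of $v_\Phi$, so that any stronger limit can be inserted.

\subsection{Scalar sector}
\label{sec:scalar}

The potential is
\begin{align}
V={}&\sum_{i=1,2}\Big[\tilde m_i^2|H_i|^2+\frac{\lambda_i}{2}|H_i|^4+\tilde\lambda_i|H_i|^2|\Phi|^2\Big]
+\lambda_3|H_1|^2|H_2|^2+\lambda_4|H_1^\dagger H_2|^2\nonumber\\
&+\tilde m_\Phi^2|\Phi|^2+\frac{\lambda_\Phi}{2}|\Phi|^4-\big(\mu_\Phi H_1^\dagger H_2\Phi+{\rm h.c.}\big).
\end{align}
We can take $\mu_\Phi$ real, so $V$ conserves CP. Let $S=a_1h_1+a_2h_2+a_\Phi h_\Phi$ be any CP-even mass eigenstate, with mass $M$ and $a_1^2+a_2^2+a_\Phi^2=1$. Its reduced couplings to $t$, to $b$ and $\tau$, to $W$ and to the exotic fermions are
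\beq
\kappa_t=\frac{a_1}{\cb},\qquad\kappa_b=\frac{a_2}{\sbe},\qquad\kappa_V=\cb a_1+\sbe a_2,\qquad u=a_\Phi\frac{v}{v_\Phi}.
\eeq

We also need its coupling to the charged Higgs boson. Denote the real neutral background fields by $\varphi_1,\varphi_2,\varphi$. The charged mass matrix ${\cal C}$ has ${\cal C}_{12}=-w$, where $w=\mu_\Phi\varphi/\sqrt2-\lambda_4\varphi_1\varphi_2/2$. SU(2) invariance gives $\partial V/\partial\varphi_i=\sum_j{\cal C}_{ij}\varphi_j$, which fixes the diagonal entries. Projecting on the direction $(\sbe,-\cb)$ of $H^\pm$, we get the field-dependent mass squared
\beq
\sbe^2\frac{\partial_1V}{\varphi_1}+\cb^2\frac{\partial_2V}{\varphi_2}
+w\Big(\sbe^2\frac{\varphi_2}{\varphi_1}+\cb^2\frac{\varphi_1}{\varphi_2}+2\sbe\cb\Big).
\label{eq:charged}
\eeq
In the vacuum this equals $m_{H^\pm}^2=\bar M^2-\lambda_4v^2/2$, with $\bar M^2=\mu_\Phi v_\Phi/(\sqrt2\sbe\cb)$. The pseudoscalar has $m_A^2=\bar M^2f^2/v_\Phi^2$, so $\bar M^2>0$.

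The coupling $g_{S\pm}$ of the term $SH^+H^-$ in $V$ is the derivative of eq.~(\ref{eq:charged}) along $S$. In the vacuum $\partial_iV=0$, and the derivative of $\partial_iV$ along $S$ is $M^2a_i$. We obtain
\beq
v\,g_{S\pm}=M^2(\kappa_t+\kappa_b-\kappa_V)+2m_{H^\pm}^2\kappa_V+\bar M^2(u-\kappa_t-\kappa_b).
\label{eq:gpm}
\eeq
Trilinear couplings of two-doublet models with a singlet are collected in ref.~\cite{Baum}. For our purpose it matters that the coefficients in eq.~(\ref{eq:gpm}) do not depend explicitly on $\beta$. For the pure singlet, $g_{S\pm}=\bar M^2/v_\Phi$. The charged Higgs loop, which was omitted in ref.~\cite{KOY}, therefore does not decouple, and we keep it.

\section{Phenomenology}
\label{sec:signal}

\subsection{Diphoton signal}

We work with leading-order amplitudes in the narrow-width approximation, as in ref.~\cite{KOY}. The gluon-fusion signal is $\sigma=C_{gg}\Gamma_{gg}\Gamma_{\gamma\gamma}/(sM\Gamma_{\rm tot})$, where $C_{gg}$ is the gluon luminosity. With the standard one-loop widths \cite{Djouadi} it becomes
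\beq
\sigma=\sigma_0\frac{|G|^2|P|^2}{\Gamma_{\rm tot}/\Gamma_0},\qquad
\sigma_0=\frac{C_{gg}\,\alpha^2M^2}{256\pi^3sv^2},\qquad
\Gamma_0=\frac{\alpha_s^2M^3}{128\pi^3v^2},
\label{eq:sigma}
\eeq
where $\Gamma_{gg}=\Gamma_0|G|^2$. Dropping the loops of the first two SM generations, the amplitudes are
\beq
G=u\,g_\Phi+\kappa_tA_t+\kappa_bA_b,\qquad P=u\,p_\Phi+\kappa_tp_t+\kappa_bp_b+\kappa_Vp_V .
\eeq
Here $A_\psi=A_{1/2}(\tau_\psi)$ and $\tau_i=M^2/4m_i^2$. The charged Higgs loop adds $vg_{S\pm}A_0(\tau_\pm)/2m_{H^\pm}^2$ to $P$. With $r=\bar M^2/m_{H^\pm}^2$, eq.~(\ref{eq:gpm}) then gives
\begin{align}
g_\Phi&=\sum_iA_{D_i}, &
p_\Phi&=\sum_i\Big(\frac13A_{D_i}+A_{E_i}\Big)+\frac r2A_0,\nonumber\\
p_t&=\frac43A_t+\Big(2\tau_\pm-\frac r2\Big)A_0, &
p_b&=\frac13A_b+A_\tau+\Big(2\tau_\pm-\frac r2\Big)A_0,\label{eq:p}\\
p_V&=A_1(\tau_W)+(1-2\tau_\pm)A_0. &&\nonumber
\end{align}
The loop functions are
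\beq
A_{1/2}=\frac{2[\tau+(\tau-1)F]}{\tau^2},\quad A_0=\frac{F-\tau}{\tau^2},\quad A_1=-\frac{2\tau^2+3\tau+3(2\tau-1)F}{\tau^2}.
\eeq
For $\tau\le1$, $F=\arcsin^2\!\sqrt\tau$. For $\tau>1$, $F=-(L-i\pi)^2/4$ with $\cosh(L/2)=\sqrt\tau$.

For $\tau\le1$ we can write
\beq
A_{1/2}=4\int d\zeta_1d\zeta_2\,\frac{1-4\zeta_1\zeta_2}{1-4\tau\zeta_1\zeta_2},\qquad
A_0=8\int d\zeta_1d\zeta_2\,\frac{\zeta_1\zeta_2}{1-4\tau\zeta_1\zeta_2},
\eeq
over $\zeta_i\ge0$, $\zeta_1+\zeta_2\le1$. Both functions are positive and increasing, and $A_{1/2}\le A_{1/2}(1)=2$.

Unless stated otherwise, we assume that
\beq
M_{Z_H}\ge5\ {\rm GeV},\qquad m_{D_i},m_{E_i}\ge\frac M2,\qquad m_{H^\pm}\ge500\ {\rm GeV},\qquad\lambda_4\le8 .
\label{eq:assume}
\eeq
The third condition is weaker than the limit from $B\to X_s\gamma$ \cite{Misiak}. Together with the fourth it gives $0<r\le2$. For $M\le750$ GeV we then have $\tau_\pm\le9/16$ and $A_0\le0.496$, so that
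\beq
0<g_\Phi\le6,\qquad0<p_\Phi\le8.5 .
\label{eq:gp}
\eeq

Our numbers refer to $M=750$ GeV and $\sqrt s=13$ TeV, where $C_{gg}=2137$ \cite{Franceschini}. With $\alpha=1/137$ and $\alpha_s=0.09$,
\beq
\sigma_0=0.307\ {\rm fb},\qquad\Gamma_0=14.2\ {\rm MeV}.
\eeq
The QCD correction to the production, a factor of about 1.5 \cite{Franceschini}, is not included.

\subsection{Singlet scalar without mixing}
\label{sec:singlet}

Let $S=h_\Phi$, so that $u=v/v_\Phi$ and all the $\kappa$'s vanish. Since $\Gamma_{\rm tot}\ge\Gamma_{gg}$, eqs.~(\ref{eq:sigma}) and (\ref{eq:vphi}) give
\beq
\sigma\le\sigma_0\,p_\Phi^2\,\frac{v^2}{v_\Phi^2}
=\frac{\sigma_0\,p_\Phi^2\,\Delta_n}{\cb^2\,(1+\cb^2-\sbe^2\Delta_n)} .
\label{eq:main}
\eeq
This holds at every resonance mass. The Yukawa matrices enter only through the bounded quantity $p_\Phi$. At 750 GeV, eq.~(\ref{eq:main}) reads $\sigma\le22.2\ {\rm fb}\times v^2/v_\Phi^2$. If the width is known, eq.~(\ref{eq:sigma}) also gives
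\beq
\sigma\le\sigma_0\,g_\Phi^2p_\Phi^2\,\frac{\Gamma_0}{\Gamma_{\rm tot}}\frac{v^4}{v_\Phi^4}
\le1.14\ {\rm fb}\times\frac{10\ {\rm GeV}}{\Gamma_{\rm tot}}\,\frac{v^4}{v_\Phi^4}.
\label{eq:broad}
\eeq

The results are shown in table~\ref{tab:bounds}. For $\cot\beta\ge1$ and $\Gamma_{\rm tot}=10$ GeV, the signal is more than four orders of magnitude below that of ref.~\cite{KOY}. It stays three orders below down to $\cot\beta=1/3$, where $y_t$ already exceeds 3.

\begin{table}[t]
\centering
\caption{Lower bound on $v_\Phi$ and upper bounds on the signal at 750 GeV, for $\Delta_n\le0.01$.}
\label{tab:bounds}
\medskip
{\small
\begin{tabular}{ccccc}
\hline\hline
$\cot\beta$ & $v_\Phi$ [TeV] & $h_\Phi$ [fb] & $h_\Phi$, $\Gamma_{\rm tot}\ge10$ GeV [fb] & any mixing [fb]\\
 & eq.~(\ref{eq:vphi}) & eq.~(\ref{eq:main}) & eq.~(\ref{eq:broad}) & eq.~(\ref{eq:mixnum})\\ \hline
$1/3$ & 0.81 & 2.1 & $1\times10^{-2}$ & 2.6\\
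$1/2$ & 1.20 & 0.94 & $2.1\times10^{-3}$ & 1.2\\
1 & 2.12 & 0.30 & $2.1\times10^{-4}$ & 0.39\\
3 & 3.21 & 0.13 & $4\times10^{-5}$ & 0.18\\
10 & 3.45 & 0.12 & $3\times10^{-5}$ & 0.17\\
40 & 3.47 & 0.12 & $3\times10^{-5}$ & 0.38\\
\hline\hline
\end{tabular}}
\end{table}

Let us compare this with the unitarity argument \cite{CFH,DiLuzio}. The exotic quarks and lepton doublets contain $N=9+6=15$ Dirac fermions, counting color. The $J=0$ amplitude from $\Phi$ exchange satisfies $|{\rm Re}\,a_0|\le1/2$ only if $\sum N_\psi y_\psi^2\le8\pi$, where $N_\psi$ is the color multiplicity. With masses of at least $M/2$, this requires $v_\Phi\ge410$ GeV and gives $\sigma\le8$ fb. Our bound is 27 to 70 times lower for $\cot\beta\ge1$.

The bound is nearly saturated. Put all exotic masses at $M/2$, take $\lambda_4=0$, make $Z_H$ and the other new scalars heavy, and take the Yukawa couplings of $N_L$ small. Then $p_\Phi\simeq8+1/6$, and the electroweak decays increase the width only to
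\beq
\Gamma_{\rm tot}\simeq\Gamma_{gg}\Big[1+\frac38\frac{\alpha_2^2}{\alpha_s^2}+\frac{25}{72}\frac{\alpha_Y^2}{\alpha_s^2}\Big]\simeq1.06\,\Gamma_{gg},
\eeq
where $\alpha_2$ and $\alpha_Y$ are the SU(2) and hypercharge couplings. The signal is about 85\% of $22.2\ {\rm fb}\times v^2/v_\Phi^2$. A substantially lower bound would need further input, such as direct searches.

Exotic fermions lighter than $M/2$ do not help. For $\tau>1$ let $\xi=\sqrt{1-1/\tau}$. We have $|F|=(L^2+\pi^2)/4\le(\pi^2/4)\cosh(L/2)$, and hence
\beq
|A_{1/2}|\le\frac2\tau+\frac{\pi^2}{2}\frac{\xi^2}{\sqrt\tau}\le\min\Big\{2.8,\ 2+\frac{\pi^2}{2}\sqrt{\frac{\xi^3}{\tau}}\Big\}.
\eeq
Such a fermion also opens a tree-level decay with width $\Gamma_0u^2z_\psi^2$, where $z_\psi^2=4\pi^2N_\psi\xi^3/(\alpha_s^2\tau)$. It follows that $|g_\Phi|\le8.4$ and
\beq
|p_\Phi|\le8.5+\frac{\pi\alpha_s}{4}\sum_\psi\sqrt{N_\psi}\,Q_\psi^2z_\psi,\qquad
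\frac{\Gamma_{\rm tot}}{\Gamma_0}\ge u^2\Big(|g_\Phi|^2+\sum_\psi z_\psi^2\Big).
\eeq
We apply the Cauchy--Schwarz inequality and use $\sum N_\psi Q_\psi^4\le28/9$. Then $p_\Phi^2$ in eq.~(\ref{eq:main}) is replaced by at most
\beq
8.5^2+8.4^2\times\frac{\pi^2\alpha_s^2}{16}\times\frac{28}{9},
\eeq
which is an increase of less than 2\%.

Equation~(\ref{eq:main}) also constrains the 95 GeV excess. Dividing by the gluon-fusion signal of a SM Higgs boson of the same mass gives
\beq
\mu_{\gamma\gamma}\le\frac{p_\Phi^2}{|P_{\rm SM}|^2\,{\rm Br}_{\rm SM}(gg)}\frac{v^2}{v_\Phi^2}\lesssim16\,\frac{v^2}{v_\Phi^2}.
\eeq
We have used $|P_{\rm SM}|\simeq5.8$, ${\rm Br}_{\rm SM}(gg)\simeq0.067$ \cite{HXS}, and $p_\Phi\le6.0$ for exotic masses above 100 GeV. Thus $\mu_{\gamma\gamma}\lesssim0.22$ at $\cot\beta=1$, and $\mu_{\gamma\gamma}\lesssim0.1$ for $\cot\beta\ge3$. The reported value is $0.24^{+0.09}_{-0.08}$ \cite{95}. An unmixed $h_\Phi$ can approach it only for $\cot\beta$ near or below one.

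\subsection{Arbitrary mixing with the Higgs doublets}

A doublet component adds loop amplitudes that may interfere constructively. It also opens tree-level decays, and we use these to control the new amplitudes. For $M>2m_t$, the decays into $t\bar t$, $b\bar b$, $\tau^+\tau^-$ and $W^+W^-$ give
\beq
\frac{\Gamma_{\rm tot}}{\Gamma_0}\ge|G|^2+R^2,\qquad R^2=\gamma_t\kappa_t^2+\gamma_b\kappa_b^2+\gamma_V\kappa_V^2,
\label{eq:R}
\eeq
where
\beq
\gamma_t=\frac{48\pi^2m_t^2}{\alpha_s^2M^2}\Big(1-\frac1{\tau_t}\Big)^{3/2},\quad
\gamma_b=\frac{16\pi^2(3m_b^2+m_\tau^2)}{\alpha_s^2M^2},\quad
\gamma_V=\frac{8\pi^2}{\alpha_s^2}K_{WW}.
\eeq
The phase-space factor for two vector bosons is, with $\rho_a=M_a^2/M^2$,
\beq
K_{ab}=\big[(1-\rho_a-\rho_b)^2-4\rho_a\rho_b\big]^{1/2}\big[(1-\rho_a-\rho_b)^2+8\rho_a\rho_b\big].
\eeq

Write $G=ug_\Phi+G_d$ and $P=up_\Phi+P_d$. The Cauchy--Schwarz inequality gives
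\beq
|G_d|\le\epsilon R,\qquad|P_d|\le\delta R,\qquad|P_d|\le\Pi\sqrt{1-a_\Phi^2},
\eeq
with
\begin{gather}
\epsilon^2=\frac{|A_t|^2}{\gamma_t}+\frac{|A_b|^2}{\gamma_b},\qquad
\delta^2=\frac{|p_t|^2}{\gamma_t}+\frac{|p_b|^2}{\gamma_b}+\frac{|p_V|^2}{\gamma_V},\nonumber\\
\Pi^2=\Big|\frac{p_t}{\cb}+\cb p_V\Big|^2+\Big|\frac{p_b}{\sbe}+\sbe p_V\Big|^2 .
\end{gather}
The identity $GP=u\,p_\Phi G+u\,g_\Phi P_d+G_dP_d$ then implies
\beq
|GP|\le|u|\big(p_\Phi|G|+g_\Phi\,\delta R\big)+\epsilon R\,\Pi\sqrt{1-a_\Phi^2}.
\eeq
We divide by $\sqrt{|G|^2+R^2}$ and apply the Cauchy--Schwarz inequality to the bracket:
\beq
\frac{|GP|}{\sqrt{|G|^2+R^2}}\le|a_\Phi|\frac{v}{v_\Phi}\sqrt{p_\Phi^2+g_\Phi^2\delta^2}+\epsilon\,\Pi\sqrt{1-a_\Phi^2}.
\eeq
Maximizing over $a_\Phi$ and using eqs.~(\ref{eq:sigma}) and (\ref{eq:R}), we arrive at
\beq
\sigma\le\sigma_0\Big[\big(p_\Phi^2+g_\Phi^2\delta^2\big)\frac{v^2}{v_\Phi^2}+\epsilon^2\Pi^2\Big].
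\label{eq:mix}
\eeq
This applies to every CP-even scalar of the model above the $t\bar t$ threshold, for all mixing angles.

At 750 GeV we take $m_t=172.5$ GeV and the running mass $m_b=2.4$ GeV. Then
\begin{gather}
\gamma_t\ge2100,\qquad\gamma_b\ge0.70,\qquad\gamma_V\ge9000,\nonumber\\
|A_t|\le1.6,\qquad|A_b|\le0.01,\qquad|A_\tau|\le0.002,\qquad|A_1|\le2.4 .
\end{gather}
Equation~(\ref{eq:assume}) gives $|2\tau_\pm-r/2|\le9/8$ and $|1-2\tau_\pm|\le1$. From eq.~(\ref{eq:p}) we get $|p_t|\le2.7$, $|p_b|\le0.57$ and $|p_V|\le2.9$, and so $\delta^2\le0.47$ and $\epsilon^2\le0.0014$. Inserting eq.~(\ref{eq:vphi}),
\beq
\sigma\le0.307\ {\rm fb}\times\Big[\frac{89.2}{\cb^2(99+101\cb^2)}+0.0014\Big(\frac{7.3}{\cb^2}+\frac{0.33}{\sbe^2}+27.4\Big)\Big].
\label{eq:mixnum}
\eeq
The right-hand side is convex in $\cb^2$, so its maximum on an interval lies at an end point. From table~\ref{tab:bounds} we conclude that
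\beq
\sigma<0.39\ {\rm fb}\qquad{\rm for}\qquad1\le\cot\beta\le40 .
\eeq

\subsection{Decay width and light $Z_H$}

We return to the unmixed $h_\Phi$. Ref.~\cite{KOY} suggested that $h_\Phi\to Hh$ could supply a width of $O(10)$ GeV, where $h$ is the SM-like Higgs boson and $H$ is the other doublet state. This coupling vanishes under the assumptions made there.

To see this, note that the terms of $V$ that connect $\Phi$ to the neutral doublet fields have the form $\frac12\sum{\cal N}_{ij}(\varphi)\varphi_i\varphi_j$. The mixing mass terms are $\sum_j{\cal N}'_{ij}v_j$, and the couplings $h_\Phi h_ih_j$ are ${\cal N}'_{ij}$. No mixing means that ${\cal N}'$ annihilates $(v_1,v_2)$. In the alignment limit this is the direction of $h$. Both $h_\Phi\to hh$ and $h_\Phi\to Hh$ are then absent at tree level.

The decay $h_\Phi\to Z_HZ_H$, on the other hand, is not suppressed by a small $g_H$. This effect of the longitudinal modes is well known \cite{Armbruster}. Here the interaction is $v_\Phi h_\Phi x^2$. By eq.~(\ref{eq:mass}), the pair $(v\tilde z/2,\,fx)$ is an orthogonal transform of $(M_ZZ,\,M_{Z_H}Z_H)$ for any kinetic mixing. Thus $fx=\sin\theta\,M_ZZ+\cos\theta\,M_{Z_H}Z_H$ for some angle $\theta$, and
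\beq
\Gamma_{VV}=\frac{M^3v_\Phi^2}{32\pi f^4}\Big[\sin^4\!\theta\,K_{ZZ}+2\sin^2\!\theta\cos^2\!\theta\,K_{ZZ_H}+\cos^4\!\theta\,K_{Z_HZ_H}\Big].
\eeq
For $M=750$ GeV and $M_{Z_H}\le M_Z$, each $K$ exceeds 0.9, and so does the bracket. Using $\Gamma_{\rm tot}\ge\Gamma_{VV}$ in eq.~(\ref{eq:broad}) gives
\beq
\sigma\le0.183\ {\rm fb}\times\frac{v^2f^4}{v_\Phi^6}.
\eeq
Since $f^2\le v_\Phi^2+v^2/4$, this is below $0.29$ fb for all $\beta$ when $v_\Phi\ge v$. That condition is weaker than the unitarity limit above. No weak-charge input is needed here, so this covers the region $M_{Z_H}<5$ GeV.

\subsection{Strong Yukawa couplings}

One may ask whether higher orders in $y$ can spoil eq.~(\ref{eq:main}). We answer this at leading order in $1/N$ with $Ny^2$ fixed, where fermion loops can be summed as in ref.~\cite{BHL}. This is an approximation for $N=15$, but it is not an expansion in the Yukawa couplings. We take the unmixed case with $m_\psi\ge M/2$, and neglect the couplings of $N_L$.

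Normalize the fluctuations of $\Phi$ by its VEV, so that they couple to the fermions with strength $m_\psi$. Up to constant mass terms, the inverse propagators of the phase and the radial mode are
\begin{align}
\Gamma_\chi(q^2)&=q^2\Big[v_\Phi^2+\sum_\psi\frac{N_\psi m_\psi^2}{8\pi^2}\,b_\psi(q^2)\Big],\label{eq:chi}\\
\Gamma_h(q^2)&=q^2v_\Phi^2+\sum_\psi\frac{N_\psi m_\psi^2}{8\pi^2}\,(q^2-4m_\psi^2)\,b_\psi(q^2),
\end{align}
where $b_\psi(q^2)=-\int_0^1d\zeta\,\ln[1-\zeta(1-\zeta)q^2/m_\psi^2]$. The divergent parts have been absorbed into $v_\Phi^2$. By gauge invariance this is the same $v_\Phi^2$ that multiplies $x^2$ at zero momentum, so eq.~(\ref{eq:vphi}) is unchanged.

At this order, the only change in the $gg$ and $\gamma\gamma$ amplitudes is the residue of the $h_\Phi$ propagator. It replaces $v_\Phi^2$ by $v_h^2=\Gamma_h'(M^2)$. For $\tau\le1$ we have $b_\psi(M^2)\ge0$ and
\beq
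(M^2-4m_\psi^2)\,b_\psi'(M^2)=-\int_0^1d\zeta\,\frac{4\zeta(1-\zeta)(1-\tau)}{1-4\zeta(1-\zeta)\tau}\ge-\frac23 .
\eeq
Suppose that the bracket in eq.~(\ref{eq:chi}) stays positive down to $q^2=-\Lambda^2$, so that there is no Landau pole below $\Lambda$. If $m_*$ is the largest exotic mass, this requires
\beq
v_\Phi^2\ge\ell\sum_\psi\frac{N_\psi m_\psi^2}{8\pi^2},\qquad
\ell=\int_0^1d\zeta\,\ln\Big[1+\zeta(1-\zeta)\frac{\Lambda^2}{m_*^2}\Big].
\eeq
Combining the last two inequalities, we find
\beq
v_h^2\ge v_\Phi^2\Big(1-\frac{2}{3\ell}\Big).
\eeq
For $\Lambda=10m_*$ we have $\ell=2.72$, and the bound (\ref{eq:main}) rises by at most a factor of 1.33. Even for $\Lambda=4m_*$, only twice the pair threshold, $\ell=1.23$ and the factor is 2.2. The bound (\ref{eq:broad}) rises by at most the square of these factors.

\section{Summary}
\label{sec:summary}

We have bounded the diphoton signal in the leptophobic U(1)$'$ model inspired by $E_6$ by a low-energy observable. The VEV that sets the couplings of $h_\Phi$ to gluons and photons also shifts the neutron weak charge. The shift has a fixed sign and cannot be canceled by kinetic mixing. The resulting inequality (\ref{eq:main}) holds at any resonance mass and for any exotic Yukawa matrices, and eq.~(\ref{eq:mix}) extends it to arbitrary scalar mixing above the $t\bar t$ threshold.

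At 750 GeV and $\cot\beta\ge1$, the singlet gives at most $0.30$ fb, or $2.1\times10^{-4}$ fb for a width of 10 GeV. With mixing the limit is $0.39$ fb for $1\le\cot\beta\le40$. In this range the model could not have produced the 2015 excess through gluon fusion. For the unmixed singlet, resumming strong Yukawa couplings at large $N$ does not change this conclusion.

The bounds are leading-order results under the conditions (\ref{eq:assume}), and they do not include other production modes. They weaken for $\cot\beta<1$ and lose their force when the top Yukawa coupling becomes nonperturbative. They also rely on there being a single U(1)$'$-breaking singlet, and do not apply to models in which another singlet plays the role of the resonance \cite{King}. Within the model, a diphoton signal implies a minimum value of $\Delta_n$. A more precise neutron weak charge would therefore either lower the singlet bound in proportion or reveal the new force.

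\begin{thebibliography}{99}
\bibitem{Franceschini} R.~Franceschini et al., arXiv:1512.04933.
\bibitem{LHC} CMS Collaboration, arXiv:1609.02507; ATLAS Collaboration, arXiv:1707.04147 and arXiv:2102.13405.
\bibitem{95} T.~Biek\"otter, S.~Heinemeyer and G.~Weiglein, arXiv:2306.03889; see also A.~Crivellin et al., arXiv:2605.04233.
\bibitem{Babu} K.~S.~Babu, C.~Kolda and J.~March-Russell, hep-ph/9603212.
\bibitem{KOY} P.~Ko, Y.~Omura and C.~Yu, arXiv:1601.00586.
\bibitem{Staub} F.~Staub et al., arXiv:1602.05581.
\bibitem{Bae} K.~J.~Bae, M.~Endo, K.~Hamaguchi and T.~Moroi, arXiv:1602.03653.
\bibitem{Salvio} A.~Salvio, F.~Staub, A.~Strumia and A.~Urbano, arXiv:1602.01460.
\bibitem{DiLuzio} L.~Di Luzio, J.~F.~Kamenik and M.~Nardecchia, arXiv:1604.05746.
\bibitem{Duerr} M.~Duerr, P.~Fileviez P\'erez and J.~Smirnov, arXiv:1704.03811.
\bibitem{Armbruster} L.~Armbruster, B.~A.~Dobrescu and F.~Yu, arXiv:2506.06068.
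\bibitem{Fayet} C.~Bouchiat and P.~Fayet, hep-ph/0410260; P.~Fayet, arXiv:2010.04673.
\bibitem{Campos} M.~D.~Campos et al., arXiv:1705.05388.
\bibitem{Umeda} Y.~Umeda, G.-C.~Cho and K.~Hagiwara, hep-ph/9805447.
\bibitem{Qweak} D.~Androi\'c et al.\ (Qweak Collaboration), Nature {\bf 557} (2018) 207, arXiv:1905.08283.
\bibitem{Flambaum} V.~V.~Flambaum and I.~B.~Samsonov, arXiv:2602.22466.
\bibitem{Baum} S.~Baum and N.~R.~Shah, arXiv:1808.02667.
\bibitem{Djouadi} A.~Djouadi, hep-ph/0503172 and hep-ph/0503173.
\bibitem{Misiak} M.~Misiak and M.~Steinhauser, arXiv:1702.04571.
\bibitem{CFH} M.~S.~Chanowitz, M.~A.~Furman and I.~Hinchliffe, Phys.\ Lett.\ B {\bf 78} (1978) 285.
\bibitem{HXS} LHC Higgs Cross Section Working Group, arXiv:1101.0593.
\bibitem{BHL} W.~A.~Bardeen, C.~T.~Hill and M.~Lindner, Phys.\ Rev.\ D {\bf 41} (1990) 1647.
\bibitem{King} S.~F.~King and R.~Nevzorov, arXiv:1601.07242.
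\end{thebibliography}

\end{document}
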